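\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{The Liouville Property in Two-Valued\\ Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random environment on $\Z^d$ is two-valued if each site carries one of two given transition vectors. We combine entropy with a planar coupling to show that stationary elliptic two-valued environments are almost surely Liouville, in every dimension and with no mixing or smallness assumption. Kalikow's directional zero--one law follows for all ergodic environments of this kind, static or dynamic. With three values both statements are false.
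\end{abstract}

\section{Introduction}

A \emph{collinear} environment is a random field of transition vectors on $\Z^d$ which all lie on one fixed segment (see Section \ref{sec:def}). The main examples are the two-valued environments. In general the associated walk is neither reversible nor balanced, and the environment seen from the particle has no absolutely continuous invariant law. We show that the walk nevertheless forgets where it started. Writing $\Pi_\omega$ for its transition kernel, we have

\begin{theorem}\label{main}
Let $\omega$ be a stationary, elliptic and collinear environment on $\Z^d$, $d\geq1$, with finite step set $U$. Almost surely, for all $x\in\Z^d$ and $e\in U$,
\begin{equation}\label{eq:main}
\big\|\delta_x\Pi_\omega^{n+1}-\delta_{x+e}\Pi_\omega^{n}\big\|_1\underset{n\to\infty}{\longrightarrow}0 .
\end{equation}
In particular, if $U$ generates the group $\Z^d$, then $\omega$ is almost surely Liouville.
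\end{theorem}

Here a function $h:\Z^d\to\R$ is harmonic if $\Pi_\omega h=h$, and $\omega$ is \emph{Liouville} if its only bounded harmonic functions are the constants. To our knowledge the theorem is new in dimension $d\geq 3$ even for i.i.d.\ two-valued environments.

\medskip

Our motivation is the zero--one problem, which goes back to Kalikow \cite{Kal81}: must the probability that the walk escapes in a given direction be $0$ or $1$? For i.i.d.\ elliptic environments the answer is yes. This was proved by Zerner and Merkl \cite{ZM01} in the plane, and recently in \cite{OA1} for $d\geq3$. The second result extends to uniformly elliptic environments with a finite range of dependence \cite{OA2}. For ergodic environments the answer is no \cite{ZM01}, and for $d\geq 3$ it remains negative under uniform ellipticity and polynomial mixing \cite{BZZ06}. In the two-valued i.i.d.\ case, Holmes and Salisbury \cite{HS26} have shown that the limiting velocity is deterministic. Theorem \ref{main} removes every independence assumption for this class, and it covers all invariant events.

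\begin{corollary}\label{zeroone}
Let $\omega$ be a stationary, ergodic, elliptic and collinear environment whose step set generates $\Z^d$. Every event of the trajectory which is invariant under time shifts and translations has annealed probability $0$ or $1$. In particular, for every $\ell\in\R^d$,
\[
\mathbb P(X_n\cdot\ell\to+\infty)\in\{0,1\},
\]
and the upper and lower limits of $X_n\cdot \ell/n$ are almost surely constant.
\end{corollary}

The same holds for a walk driven by any space-time ergodic two-state particle system (Corollary \ref{dynamic}). The number of values, and likewise the dimension of the segment, cannot be increased.

\begin{theorem}\label{three}
For every $d\geq2$ there is a stationary ergodic nearest-neighbor environment on $\Z^d$, taking three values which are as close to the uniform vector as we wish, such that almost surely both $\{X_n\cdot e_1\to+\infty\}$ and $\{X_n\cdot e_1\to-\infty\}$ have positive quenched probability. This environment is almost surely not Liouville.
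\end{theorem}

The usual route to the Liouville property is entropy, developed for groups in \cite{Der80,KV83} and for random media in \cite{Kai90,BC12,BDKY15}. It requires a law of the environment that is invariant along the walk, and finding one is the main difficulty in the non-reversible setting. We get around this with a construction of Holmes and Salisbury \cite{HS14,HS26}. They build a two-valued walk from two independent sequences of increments, one for each type of site, and in \cite{HS26} they shift these sequences against each other. In this picture the walk on $\Z^d$ is a directed path in a stationary field of arrows on $\Z^2$, whatever $d$ is. In such a field either all paths coalesce or some of them are bi-infinite, an alternative due to Chaika and Krishnan \cite{CK19}.

Our contribution is that \emph{both} cases imply \eqref{eq:main}. Bi-infinite paths produce an invariant law with bounded density, so that entropy applies. Coalescence allows us to replace the first steps of the walk by those of a homogeneous random walk.

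We do not settle the Liouville problem for general i.i.d.\ environments, which as far as we know is still open. By Theorem \ref{three}, a solution must use more than ergodicity as soon as there are three values.

\medskip

We first fix the terminology. Section 2 relates the model to the environment seen from the particle and to coalescing paths in the plane. Theorem \ref{main} is proved in Section 3. Section 4 contains the zero--one laws, the three-valued example and some questions.

\subsection{Definitions}\label{sec:def}

Fix a finite set $U\subset\Z^d$. An \emph{environment} is a family $\omega=(\omega(x,\cdot))_{x\in\Z^d}$ of probability vectors on $U$. The space $\Omega$ of environments carries the shifts $(\tau_x\omega)(y,\cdot)=\omega(x+y,\cdot)$. The walk $(X_n)_{n\geq0}$ in $\omega$ is the Markov chain with kernel $\Pi_\omega(x,x+e)=\omega(x,e)$. Its \emph{quenched} law when started from $x$ is $\mathrm P^\omega_x$. Measures act on the left of kernels, so that $\delta_x\Pi^n_\omega$ is the law of $X_n$.

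We write $\mathbf P$ and $\mathbf E$ for the law of a random environment and the corresponding expectation. We write $\mathbb P$ and $\mathbb E$ when the randomness of the walk started from $0$ is included (the \emph{annealed} law).

\begin{definition}
A random environment is \emph{stationary} if $\mathbf P$ is invariant under all the shifts, and \emph{ergodic} if moreover shift-invariant events are trivial. It is \emph{elliptic} if almost surely $\omega(x,e)>0$ for all $x\in\Z^d$ and $e\in U$. It is \emph{collinear} if there are probability vectors $p,q$ on $U$ such that almost surely, for all $x$,
\begin{equation}\label{eq:col}
\omega(x,\cdot)=\theta_x\,p+(1-\theta_x)\,q\qquad\text{with }\theta_x\in[0,1].
\end{equation}
\end{definition}

We take $\theta_x$ to be a fixed measurable function of $\omega(x,\cdot)$. In the elliptic case, $U$ is the union of the supports of $p$ and $q$.

\begin{example}
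Two-valued environments correspond to $\theta_x\in\{0,1\}$. The set $\{x:\theta_x=1\}$ may be a Bernoulli percolation, an Ising configuration at any temperature, an excursion set of a stationary Gaussian field, and so on.
\end{example}

\begin{example}
Let $(b_x)$ be a stationary field with values in $(-1,1)$, and put $\omega(x,e)=(1+b_x\,e\cdot e_1)/2d$ for $e\in\{\pm e_1,\dots,\pm e_d\}$. This environment is elliptic and collinear. For $d=1$ it is the general stationary elliptic nearest-neighbor environment, which includes Sinai's walk.
\end{example}

\section{Connections with other notions}

\subsection{The environment seen from the particle}

The sequence $(\tau_{X_n}\omega)_{n\geq0}$ is a Markov chain on $\Omega$. We call a finite measure $\mathbf Q$ on $\Omega$ \emph{walk-invariant} if it is invariant for this chain, that is, if for every bounded measurable $F$
\begin{equation}\label{eq:inv}
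\int\sum_{e\in U}\omega(0,e)F(\tau_e\omega)\,\mathbf Q(d\omega)=\int F\,d\mathbf Q .
\end{equation}
This property, rather than translation invariance, is what is called stationarity in \cite{BC12,BDKY15}. Since Markov kernels contract the $\ell^1$ norm, we may define for $e\in U$ the non-increasing limit
\[
\Delta_e(\omega)=\lim_{n\to\infty}\big\|\delta_0\Pi_\omega^{n+1}-\delta_e\Pi_\omega^n\big\|_1 .
\]
The limit in \eqref{eq:main} is $\Delta_e(\tau_x\omega)$.

\subsection{Directed paths in the plane}\label{sec:plane}

Let $\omega$ be stationary and collinear. Take the following independent families, independent of $\omega$:
\begin{itemize}
\item $(\xi_a)_{a\in\Z}$, i.i.d.\ with law $p$;
\item $(\eta_b)_{b\in\Z}$, i.i.d.\ with law $q$;
\item $(V_z)_{z\in\Z^2}$, i.i.d.\ and uniform on $(0,1)$.
\end{itemize}
We keep the notation $\mathbb P$ for the law of $\zeta=(\omega,\xi,\eta,V)$. Define $Z:\Z^2\to\Z^d$ by $Z(0,0)=0$ and
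\[
Z(a+1,b)-Z(a,b)=\xi_a,\qquad Z(a,b+1)-Z(a,b)=\eta_b .
\]
These relations are compatible because $\Z^d$ is abelian. Define $\Phi:\Z^2\to\Z^2$ by
\[
\Phi(z)=\begin{cases}z+(1,0)&\text{if }V_z\leq\theta_{Z(z)},\\ z+(0,1)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{walk}
Conditionally on $\omega$, the sequence $X_n=Z(\Phi^n(0))$ has law $\mathrm P_0^\omega$. Moreover $Z(\Phi^n(1,0))$ has law $p\,\Pi_\omega^n$ and $Z(\Phi^n(0,1))$ has law $q\,\Pi_\omega^n$.
\end{lemma}

\begin{proof}
Fix an up-right path $z_0,\dots,z_n=(a,b)$ in $\Z_+^2$. The event that $\Phi^k(z_0)=z_k$ for all $k\leq n$, and the values $Z(z_0),\dots,Z(z_n)$, are determined by
\[
\omega,\quad \xi_0,\dots,\xi_{a-1},\quad \eta_0,\dots,\eta_{b-1},\quad V_{z_0},\dots,V_{z_{n-1}} .
\]
On this event the next increment of $Z$ along the path is $\xi_a$ if $V_{z_n}\leq\theta_{Z(z_n)}$, and $\eta_b$ otherwise. The triple $(\xi_a,\eta_b,V_{z_n})$ is independent of the variables just listed. By \eqref{eq:col}, this increment therefore has conditional law $\omega(Z(z_n),\cdot)$.

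Thus, given $\omega$, the sequence $Z(\Phi^n(z_0))$ is a Markov chain with kernel $\Pi_\omega$. For $z_0=0$, $(1,0)$ and $(0,1)$ it starts from $0$, $\xi_0$ and $\eta_0$ respectively.
\end{proof}

The group $\Z^2$ acts on configurations by
\[
\sigma_z\zeta=\big(\tau_{Z(z)}\omega,\ \xi_{a+\cdot},\ \eta_{b+\cdot},\ V_{z+\cdot}\big),\qquad z=(a,b).
\]
Given $(\xi,\eta,V)$, the environment $\tau_{Z(z)}\omega$ has law $\mathbf P$. Hence $\sigma_z$ preserves $\mathbb P$. The maps built from $\sigma_z\zeta$ are $Z(z+\cdot)-Z(z)$ and $\Phi(z+\cdot)-z$.

We will use the mass transport principle in the following form. Suppose that each $z$ sends to each $z'$ a mass $M(z,z')=G(\sigma_z\zeta,z'-z)$, where $G\geq0$ is measurable. Then $\mathbb E[M(z,0)]=\mathbb E[M(0,-z)]$, and so
\begin{equation}\label{eq:mtp}
\mathbb E\Big[\sum_{z}M(0,z)\Big]=\mathbb E\Big[\sum_zM(z,0)\Big].
\end{equation}

\section{The Liouville property}

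We begin with the entropy argument. It is the one of Benjamini and Curien \cite[Section 3]{BC12}, in the total variation form of \cite{BDKY15}. We include the proof, which uses neither collinearity nor translation invariance.

\begin{proposition}\label{entropy}
Let $\mathbf Q$ be a walk-invariant probability measure on $\Omega$. For $\mathbf Q$-almost every $\omega$ we have $\Delta_e(\omega)=0$ for all $e$ such that $\omega(0,e)>0$.
\end{proposition}

\begin{proof}
Let $H_n(\omega)$ be the Shannon entropy of $\delta_0\Pi_\omega^n$, and let $h_n=\int H_n\,d\mathbf Q$. If $R=\max_{e\in U}|e|_\infty$, then $0\leq H_n\leq d\log(2Rn+1)$. Write $D$ for relative entropy. Since $\delta_0\Pi^{n+1}_\omega=\sum_e\omega(0,e)\,\delta_e\Pi^n_\omega$, we have
\[
H_{n+1}(\omega)-\sum_e\omega(0,e)H_n(\tau_e\omega)
=\sum_e\omega(0,e)\,D\big(\delta_e\Pi_\omega^n\,\big\|\,\delta_0\Pi_\omega^{n+1}\big).
\]
By Pinsker's inequality the right-hand side is at least $\frac12\sum_e\omega(0,e)\Delta_e(\omega)^2$. By \eqref{eq:inv} the left-hand side integrates to $h_{n+1}-h_n$. Summing these inequalities gives
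\[
\frac n2\int\sum_e\omega(0,e)\Delta_e(\omega)^2\,\mathbf Q(d\omega)\leq h_n\leq d\log(2Rn+1).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

Taking for $\mathbf Q$ the Dirac mass at a constant environment, we recover a classical fact: for every probability vector $\nu$ on $U$,
\begin{equation}\label{eq:hom}
\big\|\nu^{*(k+1)}-\delta_e*\nu^{*k}\big\|_1\underset{k\to\infty}{\longrightarrow}0\qquad\text{whenever }\nu(e)>0 .
\end{equation}

For the rest of this section $\omega$ is stationary, elliptic and collinear, and we use the notation of Section \ref{sec:plane}. Let $\Gamma$ be the subgroup of $\Z^d$ generated by $U$. It contains all the values of $Z$. Introduce the set of points with an infinite past and its conditional density,
\[
\B=\{z\in\Z^2:\Phi^{-n}(z)\neq\varnothing\text{ for all }n\geq1\},\qquad f(\omega)=\mathbb P(0\in\B\mid\omega),
\]
and put $\Omega_0=\{f=0\}$. The next proposition shows that at almost every environment we have either an invariant density or a coupling.

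\begin{proposition}\label{dicho}
The measure $f\,d\mathbf P$ is walk-invariant. For $\mathbf P$-almost every $\omega\in\Omega_0$, for every $x\in\Gamma$ and $\nu\in\{p,q\}$,
\begin{equation}\label{eq:couple}
\big\|\delta_x\Pi_\omega^{n+1}-(\delta_x*\nu)\Pi_\omega^n\big\|_1\underset{n\to\infty}{\longrightarrow}0 .
\end{equation}
\end{proposition}

We prove it through three lemmas. The first and the third adapt the alternative of \cite{CK19}, keeping track of the environment.

\begin{lemma}\label{density}
The measure $f\,d\mathbf P$ is walk-invariant.
\end{lemma}

\begin{proof}
A point has at most two preimages under $\Phi$, so every point of $\B$ has a preimage in $\B$. Hence
\[
N=\#\{z\in\B:\Phi(z)=0\}
\]
satisfies $N\geq\ind_{0\in\B}$. Let each $z\in\B$ send a unit mass to $\Phi(z)$. Then \eqref{eq:mtp} gives $\mathbb E[N]=\mathbb P(0\in\B)$, and therefore $N=\ind_{0\in\B}$ almost surely.

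Now let $F\geq0$ be bounded and measurable on $\Omega$, and let each $z\in\B$ send the mass $F(\tau_{Z(\Phi(z))}\omega)$ to $\Phi(z)$. We get
\[
\mathbb E\big[\ind_{0\in\B}\,F(\tau_{X_1}\omega)\big]=\mathbb E\big[N\,F(\omega)\big]=\mathbf E[fF].
\]
A path that ends at $0$ stays in the quadrant $\{a\leq0,\,b\leq0\}$. So the event $\{0\in\B\}$ is determined by $\omega$, $(\xi_a)_{a<0}$, $(\eta_b)_{b<0}$ and $(V_z)_{z\neq0}$. On the other hand, $X_1$ is determined by $\omega$, $\xi_0$, $\eta_0$ and $V_0$. The two are thus independent given $\omega$, and the left-hand side above equals
\[
\mathbf E\Big[f(\omega)\sum_e\omega(0,e)F(\tau_e\omega)\Big].
\]
This is \eqref{eq:inv}.
\end{proof}

\begin{lemma}\label{invariant}
Almost surely, $\ind_{\Omega_0}(\tau_x\omega)=\ind_{\Omega_0}(\omega)$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:inv} to $f\,d\mathbf P$ and $F=\ind_{\Omega_0}$. The right-hand side vanishes. By ellipticity, for each $e\in U$ and almost every $\omega\notin\Omega_0$ we have $\tau_e\omega\notin\Omega_0$. In other words, $\ind_{\Omega_0}\circ\tau_e\leq\ind_{\Omega_0}$ almost surely. Both sides have the same mean by stationarity, so they are almost surely equal. The property passes to the group generated by $U$.
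\end{proof}

\begin{lemma}\label{coalesce}
Almost surely on $\{\omega\in\Omega_0\}$, for all large $n$,
\[
\Phi^{n+1}(0)=\Phi^n(1,0)=\Phi^n(0,1).
\]
\end{lemma}

\begin{proof}
Order each antidiagonal $\{a+b=m\}$ by the first coordinate. The map $\Phi$ sends an antidiagonal into the next one and adds $0$ or $1$ to the first coordinate. It is therefore non-decreasing, and each fiber of $\Phi^n$ is an interval of an antidiagonal.

Call $z$ \emph{separating} if $\Phi^n(z)\neq\Phi^n(z+(1,-1))$ for every $n$. A separating point is the last point of its fiber, so a fiber of $\Phi^n$ contains at most one of them.

Fix $n$, and let each separating point $z$ send the mass $\ind_{\Omega_0}(\tau_{Z(z)}\omega)$ to $\Phi^n(z)$. By Lemma \ref{invariant} this mass is almost surely $\ind_{\Omega_0}(\omega)$. Thus \eqref{eq:mtp} gives
\[
\mathbb P(\omega\in\Omega_0,\ 0\text{ is separating})\leq\mathbb P\big(\omega\in\Omega_0,\ \Phi^{-n}(0)\neq\varnothing\big).
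\]
As $n\to\infty$ the right-hand side decreases to $\mathbf E[\ind_{\Omega_0}f]=0$.

Applying the shift $\sigma_{(0,1)}$ and Lemma \ref{invariant}, we see that almost surely on $\{\omega\in\Omega_0\}$ the point $(0,1)$ is not separating either. So the paths from $(0,1)$ and $(1,0)$ merge. Finally, $\Phi(0)$ is one of these two points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dicho}]
The first claim is Lemma \ref{density}. By Lemma \ref{walk} and the coupling inequality,
\[
\big\|\delta_0\Pi_\omega^{n+1}-p\,\Pi^n_\omega\big\|_1\leq2\,\mathbb P\big(\Phi^{n+1}(0)\neq\Phi^n(1,0)\mid\omega\big).
\]
By Lemma \ref{coalesce} this tends to $0$ for almost every $\omega\in\Omega_0$. The same holds for $q$, using $(0,1)$. This is \eqref{eq:couple} for $x=0$. Stationarity and Lemma \ref{invariant} give it for all $x\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By stationarity, \eqref{eq:main} follows once we show that $\Delta_e=0$ almost surely for each $e\in U$.

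\smallskip\noindent\textit{Outside $\Omega_0$.} We may assume that $\mathbf E[f]>0$. The probability measure $\mathbf E[f]^{-1}f\,d\mathbf P$ is walk-invariant, and it is equivalent to the restriction of $\mathbf P$ to $\Omega\setminus\Omega_0$. Proposition \ref{entropy} and ellipticity give $\Delta_e=0$ almost everywhere on this set.

\smallskip\noindent\textit{On $\Omega_0$.} Fix $\omega$ satisfying \eqref{eq:couple}, and choose $\nu\in\{p,q\}$ with $\nu(e)>0$. By linearity, for every finitely supported probability measure $\mu$ on $\Gamma$,
\[
\big\|\mu\Pi_\omega^{n+1}-(\mu*\nu)\Pi_\omega^n\big\|_1\underset{n\to\infty}{\longrightarrow}0 .
\]
Iterating this a fixed number of times, we obtain for each $k$, as $n\to\infty$,
\[
\big\|\delta_0\Pi_\omega^{n+k+1}-\nu^{*(k+1)}\Pi_\omega^n\big\|_1\to0,\qquad
\big\|\delta_e\Pi_\omega^{n+k}-(\delta_e*\nu^{*k})\Pi_\omega^n\big\|_1\to0 .
\]
Since $\Pi_\omega^n$ is a contraction, it follows that
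\[
\Delta_e(\omega)\leq\big\|\nu^{*(k+1)}-\delta_e*\nu^{*k}\big\|_1\qquad\text{for every }k .
\]
By \eqref{eq:hom}, $\Delta_e(\omega)=0$. This completes the proof of \eqref{eq:main}.

\smallskip
If $h$ is bounded and harmonic, then for every $n$
\[
|h(x)-h(x+e)|\leq\|h\|_\infty\,\big\|\delta_x\Pi_\omega^{n+1}-\delta_{x+e}\Pi_\omega^n\big\|_1 .
\]
So $h$ is invariant under translation by every $e\in U$, and it is constant when $U$ generates $\Z^d$.
\end{proof}

\section{Applications}

\subsection{Zero--one laws}

\begin{proof}[Proof of Corollary \ref{zeroone}]
Let $A$ be a measurable set of trajectories, invariant under the time shift and under translations. By the Markov property, $h_\omega(x)=\mathrm P^\omega_x(A)$ is a bounded harmonic function. By L\'evy's zero--one law, $h_\omega(X_n)\to\ind_A$ almost surely.

Theorem \ref{main} shows that $h_\omega$ is constant for almost every $\omega$, so its value is $0$ or $1$. Translation invariance of $A$ gives
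\[
h_{\tau_x\omega}(0)=h_\omega(x)=h_\omega(0).
\]
By ergodicity this value is deterministic, and hence $\mathbb P(A)\in\{0,1\}$. The particular cases follow by taking for $A$ the event $\{X_n\cdot\ell\to+\infty\}$, or a level set of the upper or lower limit of $X_n\cdot\ell/n$.
\end{proof}

\subsection{Dynamic environments}

Let $(\theta_{x,n})$ be a stationary ergodic field on $\Z^d\times\Z$ with values in $[0,1]$, for instance the occupation variables of a particle system in equilibrium. Let $p,q$ be positive probability vectors on $U_0=\{0,\pm e_1,\dots,\pm e_d\}$. A walker at $x$ at time $n$ makes a step with law $\theta_{x,n}p+(1-\theta_{x,n})q$.

\begin{corollary}\label{dynamic}
Almost surely, for all $x,y\in\Z^d$, the total variation distance between the quenched laws at time $n$ of the walks started at time $0$ from $x$ and from $y$ tends to $0$. The conclusions of Corollary \ref{zeroone} also hold for this walk.
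\end{corollary}

\begin{proof}
The process $(X_n,n)$ is a walk in a stationary, ergodic, elliptic and collinear environment on $\Z^{d+1}$. Its step set $U_0\times\{1\}$ generates $\Z^{d+1}$, so Corollary \ref{zeroone} applies.

Now use \eqref{eq:main} at the site $(x,-1)$, with the steps $(0,1)$ and $(e_i,1)$. The laws at time $n$ of the walks from $(x,0)$ and $(x+e_i,0)$ are both asymptotically equal to that of the walk from $(x,-1)$. The triangle inequality gives the claim for all $x$ and $y$.
\end{proof}

\subsection{Three values}

Like the counterexamples of \cite{ZM01,BZZ06}, ours consists of two disjoint systems of routes leading to infinity in opposite directions. The point is to confine the walk to them with only three transition vectors.

\paragraph{The example.} Fix $d\geq2$ and $0<c<1/2d$. A \emph{type} is one of the vectors
\[
(1,1),\qquad(1,-2),\qquad(-2,1),
\]
seen in the plane of the first two coordinates. A site of type $v$ has transition probabilities
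\[
\frac1{2d}+\frac c2\,e\cdot v,\qquad e\in\{\pm e_1,\dots,\pm e_d\},
\]
so its drift is $cv$. Exchanging the two coordinates preserves the set of types. The other coordinates play no role below.

For $k\geq4$ put $L_k=(k!)^2$ and $w_k=k^2$. Let $(u_1,u_2)$ be Haar distributed in the compact group $\varprojlim(\Z/L_k\Z)^2$. The group $\Z^d$ acts on it by translations through the first two coordinates. This action is ergodic because the image of $\Z^d$ is dense.

The \emph{$k$-coordinates} $(s,r)$ of a site $x$ are $(x_1,x_2)$ if $k$ is odd and $(x_2,x_1)$ if $k$ is even. If $r=x_i$, let $t_k(x)\in(-L_k/2,L_k/2]$ be the residue of $x_i+u_i$ modulo $L_k$. The sites with $|t_k|\leq2w_k$ form parallel strips, which we call \emph{$k$-roads}. Since $\sum_k w_k/L_k<\infty$, almost surely each site lies on finitely many roads.

A site on no road has type $(1,1)$. For any other site, let $k$ be the highest level of a road through it. Its type, written in $k$-coordinates, is
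\[
\begin{array}{c|c|c|c}
-2w_k\leq t_k<-w_k&-w_k\leq t_k\leq0&0<t_k<w_k&w_k\leq t_k\leq2w_k\\ \hline
(1,1)&(1,-2)&(-2,1)&(1,-2)
\end{array}
\]
Thus each road has two lanes, which attract the walk to the lines $t_k=-w_k$ and $t_k=w_k$. The environment is an equivariant function of $(u_1,u_2)$, so it is stationary and ergodic.

\begin{proof}[Proof of Theorem \ref{three}]
Let $\Lambda_k=\{x:|x_1|,|x_2|\leq3L_k\}$. The probability that a $(k+1)$-road meets $\Lambda_k$ is at most $(6L_k+4w_{k+1}+1)/L_{k+1}$, which is summable. We fix an environment in which this happens only finitely often. For large $k$, no road of level greater than $k$ then meets $\Lambda_k$.

We treat the two directions together. Fix a sign $\varepsilon$, and multiply all coordinates and all types by $\varepsilon$. In the new coordinates, let $\rho_k\in(0,L_k]$ be the least positive value of $r$ at which $\varepsilon t_k=-w_k$. The $k$-roads are then the strips $\rho_k-w_k\leq r\leq\rho_k+3w_k$ and their translates by multiples of $L_k$. For large $k$ they avoid $\Lambda_{k-1}$, so that
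\begin{equation}\label{eq:free}
\rho_k-w_k>3L_{k-1},\quad\text{and no $k$-road meets }\{-3L_{k-1}\leq r<\rho_k-w_k\}.
\end{equation}

\smallskip\noindent\textit{One stage.} Let $k$ be large and use $k$-coordinates. Stage $k$ starts at a site with $r=\rho_k$ and $s=s_0$, where $|s_0|\leq2L_k$. Put $\beta=\rho_{k+1}-w_{k+1}$, which exceeds $3L_k$ by \eqref{eq:free}, and define
\[
\varphi_\pm=\pm(r-\rho_k)-2\max(s-\beta,0),\qquad
D=\{\varphi_+<w_k,\ \varphi_-<w_k,\ -3L_k\leq s<\rho_{k+1}\}.
\]
The stage ends at the exit time $T$ from $D$.

On $D$ we have $|r-\rho_k|<3w_{k+1}$. Hence $D\subset\Lambda_{k+1}$, and $D$ meets no road of level $k+2$ or more. By \eqref{eq:free} at level $k+1$, the sites of $D$ with $s<\beta$ take their type from the $k$-road. Those with $s\geq\beta$ take it from the $(k+1)$-road, in the range $-2w_{k+1}\leq\varepsilon t_{k+1}<-w_{k+1}$. The types in $D$ are therefore given by the following table, whose last column defines a linear function $g$.
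\[
\begin{array}{c|c|c|c|c}
&s<\beta,\ r<\rho_k&s<\beta,\ r>\rho_k&s\geq\beta&g\\ \hline
\varepsilon=+&(1,1)&(1,-2)&(1,1)&s\\
\varepsilon=-&(-1,2)&(2,-1)&(2,-1)&s+r
\end{array}
\]
When $s<\beta$ and $r=\rho_k$, the type is one of the first two entries of the relevant row. We read off two facts.
\begin{itemize}
\item The drift of $g$ equals $c$ at every site of $D$.
\item The drift of $\varphi_\pm$ is at most $-c$ at every site of $D$ where $\varphi_\pm>0$. Indeed, $\varphi_\pm$ is the minimum of $\pm(r-\rho_k)$ and $\pm(r-\rho_k)-2(s-\beta)$. The first function attains the minimum when $s<\beta$ and the second when $s\geq\beta$. In both cases the table shows that this function has drift at most $-c$.
\end{itemize}
The first fact and optional stopping show that the expectation of $T$ is at most $13L_{k+1}/c$.

Let $\lambda=c/4$. The increments of $g$ and $\varphi_\pm$ are bounded by $2$, and $e^y\leq1+y+y^2$ for $|y|\leq1$. So, up to time $T$, the process $e^{-\lambda g(X_n)}$ is a supermartingale, and so is $e^{\lambda\varphi_\pm(X_n)}$ during each excursion of $\varphi_\pm(X_n)$ above $0$. We have $\varphi_\pm(X_0)=0$. Each excursion starts at height at most $2$, and there are at most $T$ of them.

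Say that the stage \emph{fails} if for some $n\leq T$ we have $g(X_n)\leq g(X_0)-w_k$ or $\max(\varphi_+,\varphi_-)(X_n)\geq w_k$. By the maximal inequality, the probability of failure is at most
\[
\alpha_k=e^{-\lambda w_k}+\frac{26L_{k+1}}c\,e^{-\lambda(w_k-2)} .
\]
Since $\log L_{k+1}=O(k\log k)$ and $w_k=k^2$, the series $\sum_k\alpha_k$ converges.

If the stage does not fail, then at all times $n\leq T$
\begin{equation}\label{eq:stage}
|r-\rho_k|<3w_{k+1}\qquad\text{and}\qquad s>s_0-4w_{k+1}\geq-3L_k .
\end{equation}
The walk can then only leave $D$ through $\{s=\rho_{k+1}\}$. The two coordinates are exchanged at the next level, so $X_T$ is an admissible starting point for stage $k+1$.

\smallskip\noindent\textit{Conclusion.} Choose $k_0$ so large that the above applies to all $k\geq k_0$ and $\sum_{k\geq k_0}\alpha_k<1$. By ellipticity, the walk from the origin reaches a starting point for stage $k_0$ with positive probability. By the strong Markov property, with positive probability no stage fails from then on.

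On this event, \eqref{eq:stage} shows that during stage $k>k_0$
\[
r>\rho_k-3w_{k+1}\qquad\text{and}\qquad s>\rho_{k-1}-7w_{k+1}.
\]
Both bounds tend to $+\infty$ by \eqref{eq:free}. In the original coordinates this means that $\varepsilon X_n\cdot e_1\to+\infty$.

As $\varepsilon$ was arbitrary, the bounded harmonic function $h(x)=\mathrm P^\omega_x(X_n\cdot e_1\to+\infty)$ satisfies $0<h(0)<1$. By L\'evy's zero--one law it is not constant. Finally, $c$ can be taken arbitrarily small.
\end{proof}

\paragraph{Questions}
\begin{itemize}
\item Is every i.i.d.\ elliptic environment on $\Z^d$ almost surely Liouville? The first case that our method does not reach is that of three values. There the paths of Section \ref{sec:plane} live in $\Z^3$ and are no longer ordered.
\item The three drifts in Theorem \ref{three} span a plane. Is a stationary uniformly elliptic environment Liouville as soon as its \emph{drifts} lie on a line, the transition vectors being otherwise arbitrary?
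\item What is the rate of convergence in \eqref{eq:main} for i.i.d.\ two-valued environments?
\end{itemize}

\end{document}
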